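\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}
\numberwithin{equation}{section}

\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{question}[subsection]{Question}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\Alt}{\mathfrak A}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSp}{PSp}
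\DeclareMathOperator{\Sz}{Sz}

\def \ge {\geqslant}
\def \le {\leqslant}

\title{Tame subgroups determine the $p$-Jordan property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the two versions of the Jordan property used for automorphism groups
of varieties in characteristic $p$ are equivalent for every abstract group.
If the finite subgroups of order coprime to $p$ have abelian subgroups of bounded index,
then every finite subgroup $G$ has a normal abelian subgroup of order coprime to $p$ and
index at most a constant times $|G_p|^3$, where $G_p$ is a $p$-Sylow subgroup.
The nilpotent analog also holds, with optimal exponent $3$ for $p\neq 3$ and $\log_3 168$ for $p=3$.
Furthermore, we compute the smallest exponent for every algebraic group,
for the automorphism group of every projective variety, and for the birational automorphism
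group of every surface over an algebraically closed field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group is called \emph{Jordan} if its finite subgroups have normal abelian subgroups
of uniformly bounded index, see \cite{Popov}. Linear groups in characteristic zero
have this property, while in characteristic $p>0$ it fails for $\PGL_2$ over any
algebraically closed field. Two substitutes are in use. The first one discards the
wild subgroups, that is, those of order divisible by $p$. The second one keeps them, and lets the
bound grow with a $p$-Sylow subgroup.

Below a \emph{$p'$-group} is a finite group of order coprime to $p$, and $G_p$ stands for
a $p$-Sylow subgroup of a finite group $G$.

\begin{definition}[{\cite[Definitions~1.2 and~1.6]{Hu}}]
\label{definition:p-Jordan}
A group $\Gamma$ is \emph{generalized $p$-Jordan} if its $p'$-subgroups have normal abelian
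subgroups of uniformly bounded index. Given a real number $e\ge 0$, we call $\Gamma$
\emph{$p$-Jordan with exponent~$e$} if for some constant $C$ each finite subgroup
$G\subset\Gamma$ has a normal abelian $p'$-subgroup of index at most $C\cdot|G_p|^e$.
We call $\Gamma$ \emph{$p$-Jordan} if this holds for some~$e$.
\end{definition}

The two properties have traditionally been established by separate arguments.
For $\GL_n$, the first one follows from the theorem of C.\,Jordan by lifting representations
to characteristic zero. A bound for wild subgroups was found by R.\,Brauer and W.\,Feit
\cite{BrauerFeit}, and the exponent~$3$ is due to M.\,Larsen and R.\,Pink
\cite[Theorem~0.4]{LarsenPink}; see also \cite{Collins}.
F.\,Hu \cite{Hu} proved both properties for algebraic groups and for automorphism groups
of projective varieties, with exponents that depend on the group.
For the Cremona group $\Bir(\PP^2)$, the first property is due to J.-P.\,Serre
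\cite[Theorem~5.3]{Serre}, and the second one to Y.\,Chen and C.\,Shramov
\cite[Theorem~1.6]{CS}. For $\Bir(\PP^n)$ they were posed as two questions, in
\cite[6.1]{Serre} and in \cite[Question~1.11]{Hu}.

Chen and Shramov asked in \cite[\S14]{CS} whether some variety has a birational automorphism
group with the first property but without the second one. They also asked for the exact
exponents for algebraic groups, projective varieties, and surfaces.

\medskip
This paper answers these questions. The main result is an inequality that holds
in every finite group. It assumes no representation, no action on a variety, and no bound on the
number of generators. For $x\ge 1$, set
$$
\Lambda(x)=x^{\log_2\log_2(4x)}.
$$

\begin{theorem}\label{theorem:main}
Let $p$ be a prime, and let $G$ be a finite group. Suppose that every $p'$-subgroup of $G$
has an abelian subgroup of index at most $J$. Then $G$ has a characteristic abelian
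$p'$-subgroup of index at most
$$
\Lambda(J)^{4000}\cdot |G_p|^3.
$$
\end{theorem}

The exponent $3$ is optimal for every $p$. The dependence on $J$ is optimal apart from the
value of the constant $4000$, see Example~\ref{example:sharp}.

\begin{corollary}\label{corollary:equivalence}
For any group $\Gamma$ and any prime $p$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is generalized $p$-Jordan;
\item[(ii)] $\Gamma$ is $p$-Jordan;
\item[(iii)] $\Gamma$ is $p$-Jordan with exponent $3$.
\end{itemize}
\end{corollary}

Thus the varieties sought in \cite[\S14]{CS} do not exist in any dimension,
and the questions of Serre and Hu are equivalent for every $n$.
Corollary~\ref{corollary:equivalence} also corrects the remark following
\cite[Definition~1.3]{CS}, according to which (i) does not imply (ii).

Replacing ``abelian'' by ``nilpotent of class at most $c$'' in
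Definition~\ref{definition:p-Jordan}, one gets the notions of
\emph{generalized nilpotently $p$-Jordan} and \emph{nilpotently $p$-Jordan} groups
of class at most $c$, see \cite[Definitions~1.13 and~1.14]{CS}.
These also coincide, but here one prime behaves differently from the others.

\begin{theorem}\label{theorem:nilpotent}
Set $e_p=3$ for $p\neq 3$, and $e_3=\log_3 168$.
Let $\Gamma$ be a generalized nilpotently $p$-Jordan group of class at most $c$.
\begin{itemize}
\item[(i)] The group $\Gamma$ is nilpotently $p$-Jordan of class at most $c$ with exponent~$e_p$.
\item[(ii)] If the finite $7$-subgroups of $\Gamma$ have a bounded number of generators,
then exponent $3$ suffices also for $p=3$.
\end{itemize}
For every $p$ and every $c\ge 2$, the number $e_p$ in \textup{(i)} cannot be decreased.
\end{theorem}

Next we turn to particular groups. For those below, a smallest exponent exists and is an integer.

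\begin{theorem}\label{theorem:exponents}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$.
Let $\Gamma$ be the group of $\Bbbk$-points of an algebraic group, or the automorphism group of a
projective variety over $\Bbbk$. Let $\mathbf H$ be the reduced neutral component of the corresponding
group scheme. Then the smallest $e\ge 0$ such that $\Gamma$ is $p$-Jordan with exponent $e$ equals
\begin{itemize}
\item[(i)] $0$, if $\mathbf H$ is nilpotent and its finite $p$-subgroups have bounded order;
\item[(ii)] $1$, if $\mathbf H$ is nilpotent and its finite $p$-subgroups have unbounded order;
\item[(iii)] $2$, if $\mathbf H$ is not nilpotent and every homomorphism of algebraic groups
$\SL_2\to\mathbf H$ is trivial;
\item[(iv)] $3$, if there is a non-trivial homomorphism $\SL_2\to\mathbf H$.
\end{itemize}
\end{theorem}

The same proof shows when these groups admit the multiplicative bounds discussed at the end of
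\cite[\S14]{CS}.

\begin{corollary}\label{corollary:multiplicative}
In the notation of Theorem~\ref{theorem:exponents}, the group $\mathbf H$ is nilpotent if and only if
there is a positive integer $M$ such that each finite subgroup $G\subset\Gamma$ has a normal
abelian $p'$-subgroup of index dividing $M\cdot|G_p|$.
\end{corollary}

Finally, we find the exponents for surfaces. In case (ii) below, the exponent obtained
in \cite[Lemma~13.1]{CS} is $15$.

\begin{corollary}\label{corollary:surfaces}
Let $V$ be an irreducible surface over an algebraically closed field of characteristic $p>0$.
\begin{itemize}
\item[(i)] If $V$ is birational to $C\times\PP^1$, where $C$ is a smooth projective curve of genus
different from $1$, then the smallest exponent with which $\Bir(V)$ is $p$-Jordan is $3$.
\item[(ii)] If $V$ is birational to $E\times\PP^1$, where $E$ is an elliptic curve, then the smallest
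exponent with which $\Bir(V)$ is nilpotently $p$-Jordan of class at most $2$ is $3$.
\item[(iii)] If $V$ has non-negative Kodaira dimension and $V_0$ is its minimal model, then the smallest
exponent with which $\Bir(V)$ is $p$-Jordan is $1$ when $\Aut^0(V_0)$ has an element of order $p$,
and is $0$ otherwise.
\end{itemize}
\end{corollary}

\medskip
Section~\ref{section:preliminaries} introduces two invariants of finite groups and lists the
results that we quote. Section~\ref{section:simple} estimates these invariants for simple groups.
Theorem~\ref{theorem:main} is proved in Section~\ref{section:main}, and
Theorem~\ref{theorem:nilpotent} in Section~\ref{section:nilpotent}.
Section~\ref{section:algebraic} contains the proof of Theorem~\ref{theorem:exponents}, and
Section~\ref{section:surfaces} treats surfaces. Some remaining questions are stated in
Section~\ref{section:conclusion}.

The proofs rely on the classification of finite simple groups. The closest earlier work is that of
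I.\,Mundet i Riera and A.\,Turull \cite{MT}. They used the classification to show that, given a bound
on the number of generators, the usual Jordan property can be tested on subgroups whose order has at most
two prime divisors. We follow them in detecting simple groups by their Frobenius sections and Weyl groups.
In their setting only finitely many simple groups occur. In ours both the orders and the number of the
simple factors are unbounded, so we need inequalities that lose no constant on most of the factors.
Another predecessor is the theorem of T.\,Laffey \cite{Laffey} that for $p\ge 5$ a finite group is
solvable if all of its $p'$-subgroups are nilpotent. The $p$-solvable case of Theorem~\ref{theorem:main}
is a direct consequence of a theorem of P.\,P\'alfy and L.\,Pyber \cite{PalfyPyber}.
The passage to a limit of finite groups in Lemma~\ref{lemma:quasisimple} is in the spirit
of~\cite{LarsenPink}.

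\medskip
A prime $p$ is fixed throughout. For a finite group $G$, we write $|G|_p$ for~$|G_p|$ and
$|G|_{p'}$ for $|G|/|G_p|$, and we use similar notation for positive integers.
We denote by $O_{p'}(G)$ the largest normal $p'$-subgroup, by $O_s(G)$ the largest normal $s$-subgroup
for a prime $s$, and by $F(G)$ the Fitting subgroup. A \emph{section} of $G$ is a quotient of a subgroup.
Simple groups are non-abelian. Algebraic groups are smooth, and their finite subgroups are finite
groups of points.

\section{Preliminaries}
\label{section:preliminaries}

This section sets up the invariants and reduces our problem to groups without normal $p$-solvable subgroups.

\medskip
\textbf{Quoted results.}
We need four theorems on finite groups.

\begin{theorem}[{Chermak--Delgado, see \cite[Theorem~1.41]{Isaacs}}]
\label{theorem:CD}
A finite group with an abelian subgroup of index $J$ has a characteristic abelian subgroup of index
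at most $J^2$.
\end{theorem}

\begin{theorem}[{\cite{KM}}]
\label{theorem:KM}
If a group has a subgroup of index $J$ which is nilpotent of class at most $c$, then it has a
characteristic subgroup which is nilpotent of class at most $c$ and whose index is bounded in terms
of $J$ and $c$.
\end{theorem}

\begin{theorem}[{\cite{PalfyPyber}}]
\label{theorem:PP}
If a $p'$-group $H$ acts faithfully on a finite $p$-group~$P$, then $|H|\le |P|^2$.
\end{theorem}

\begin{theorem}[{\cite{Vdovin}}]
\label{theorem:Vdovin}
Let $S$ be a finite simple group not isomorphic to any $\PSL_2(q)$. Then $|A|^3<|S|$ for every
abelian subgroup $A\subset S$.
\end{theorem}

\medskip
\textbf{Tame invariants.}
For a finite group $H$, let $a(H)$ be the least index of an abelian subgroup. For a finite group $G$, set
$$
J_p(G)=\max a(H),\qquad N_p(G)=\max\, [H:F(H)],
$$
where $H$ runs over the $p'$-subgroups of $G$. Theorem~\ref{theorem:CD} gives
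$N_p(G)\le J_p(G)^2$.

\begin{lemma}\label{lemma:sections}
Let $G\to\bar G$ be a surjection of finite groups. Then each $p'$-subgroup of $\bar G$ is the image
of a $p'$-subgroup of $G$. In particular, $J_p$ and $N_p$ do not increase when one passes to a section.
Moreover,
$$
J_p(G_1\times G_2)\ge J_p(G_1)J_p(G_2),\qquad N_p(G_1\times G_2)\ge N_p(G_1)N_p(G_2).
$$
\end{lemma}

\begin{proof}
Let $H$ be a minimal subgroup that maps onto a $p'$-subgroup $\bar H$. The kernel of $H\to\bar H$ lies in
every maximal subgroup of $H$, and so it is nilpotent. Its $p$-Sylow subgroup is therefore a normal
$p$-Sylow subgroup of $H$. By the Schur--Zassenhaus theorem it has a complement, which still maps
onto $\bar H$. Hence $H$ is a $p'$-group.

An abelian subgroup of $H_1\times H_2$ lies in the product of its projections, so
$a(H_1\times H_2)=a(H_1)a(H_2)$. Also, $F(H_1\times H_2)=F(H_1)\times F(H_2)$.
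\end{proof}

The function $\Lambda$ is increasing, and $\Lambda(1)=1$. For $x,y\ge 1$ and a positive integer~$k$ one has
\begin{equation}\label{eq:Lambda}
x\le\Lambda(x),\quad \Lambda(x)\Lambda(y)\le\Lambda(xy),\quad
\Lambda(x^k)\le\Lambda(x)^{k^2},\quad k!\le\Lambda(2^k).
\end{equation}
The third inequality follows from $\log_2k\le k-1$, and the last one from $\Lambda(2^k)=(k+2)^k$.

\medskip
\textbf{The $p$-solvable radical.}
A finite group is \emph{$p$-solvable} if each of its composition factors is a $p$-group or a $p'$-group.
Let $R(G)$ be the largest normal $p$-solvable subgroup of $G$. Set
$$
\varepsilon_e(G)=\frac{|G|}{|G|_p^e}.
$$
This quantity is multiplicative in extensions, and $\varepsilon_e(G)\le|G|_{p'}$ for $e\ge 1$.

\begin{lemma}\label{lemma:radical}
For every finite group $G$ and every $e\ge 3$, one has
$$
[G:O_{p'}(G)]\le \varepsilon_e\big(G/R(G)\big)\cdot|G|_p^e.
$$
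\end{lemma}

\begin{proof}
The group $\bar R=R(G)/O_{p'}(G)$ is $p$-solvable, and $O_{p'}(\bar R)$ is trivial.
Hence $\bar R$ has a subgroup $H$ of order $|\bar R|_{p'}$, and $O_p(\bar R)$ contains its own
centralizer, see \cite[Theorems~3.20 and~3.21]{Isaacs}. Thus $H$ acts faithfully on $O_p(\bar R)$.
Theorem~\ref{theorem:PP} gives $|\bar R|\le|\bar R|_p^3$. It remains to multiply by $|G/R(G)|$.
\end{proof}

\section{Simple groups}
\label{section:simple}

Here we compare the order of a simple group with its $p$-part and its tame invariants.
For orders, automorphisms, and parabolic subgroups of groups of Lie type we refer to
\cite[Chapters~2 and~3]{GLS}, and for subgroups of particular groups to \cite{Wilson} and \cite{Atlas}.

\medskip
\textbf{Five types.}
We assign each finite simple group $S$ to the first of the following types that contains a group
isomorphic to it, and we fix one such description of $S$:
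\begin{itemize}
\item[(1)] groups of Lie type in characteristic $p$;
\item[(2)] the groups $\PSL_2(q)$, where $q\ge 4$ is coprime to $p$;
\item[(3)] the other groups of Lie type, in a characteristic $s\neq p$;
\item[(4)] the alternating groups $\Alt_n$, $n\ge 7$;
\item[(5)] the $26$ sporadic groups and the Tits group.
\end{itemize}
The derived subgroups of $B_2(2)$, $G_2(2)$, and ${}^2G_2(3)$ are counted only under their other names
$\PSL_2(9)$, $\PSU_3(3)$, and $\PSL_2(8)$.

Let $S$ be a group of Lie type in characteristic $s$ whose ambient algebraic group has rank $l\ge 2$
and $m$ positive roots. Define a real number $q$ by $|S|_s=q^m$. This is the usual field size, except
that for Suzuki and Ree groups the field size is $q^2$. The order formulas show that the group of
inner-diagonal automorphisms has order at most $q^{2m+l}$. Its index in $\Aut(S)$ is at most $2\log_s q$,
or $6\log_s q$ in type~$D_4$. In all cases this index is at most $q^{m-l}$. Since $2m\ge 3l$, we obtain
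\begin{equation}\label{eq:Lie}
|S|\le |S|_s^{8/3},\qquad |\Aut(S)|\le |S|_s^3.
\end{equation}

\begin{lemma}\label{lemma:alternating}
The following assertions hold.
\begin{itemize}
\item[(i)] Both $J_p(\Alt_n)$ and $N_p(\Alt_n)$ are at least $2^{\lfloor n/7\rfloor}$.
\item[(ii)] If $S$ is of type \textup{(5)}, then $J_p(S)\ge 2$ and $N_p(S)\ge 2$.
\item[(iii)] The rank of a simple group $S$ of Lie type, in any characteristic, is bounded in terms
of $N_p(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\Alt_7$ has non-nilpotent subgroups of orders $6$, $10$, and $21$, and one of these orders
is coprime to $p$. Since $\Alt_n$ contains a product of $\lfloor n/7\rfloor$ copies of $\Alt_7$,
assertion (i) follows from Lemma~\ref{lemma:sections}.

By \cite{Atlas}, each group of type (5) has a section $\Alt_5$, and hence non-nilpotent sections of
orders $6$ and $10$. It also has one of $\PSL_2(7)$, $\PSL_2(11)$, $\PSL_2(19)$, $\PSL_3(3)$ as a section,
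and hence a non-nilpotent section of order $21$, $55$, $171$, or $39$. This gives (ii).

The Weyl group of a classical group $S$ of twisted rank $n$ is a section of $S$ and contains $\Alt_n$.
So (iii) follows from (i).
\end{proof}

\medskip
\textbf{Outer automorphisms.}
The second inequality in \eqref{eq:Lie} fails for $\PSL_2(q)$ because of field automorphisms.
We therefore single out a part of $\Aut(S)$. Define a subgroup $S^\sharp\subset\Aut(S)$ as follows:
\begin{itemize}
\item $S^\sharp=S$ if $p=3$ and $S=\PSL_2(7)$;
\item $S^\sharp=\PGL_2(q)$ if $S=\PSL_2(q)$, the prime $p$ divides $q(q-1)$, and the pair $(q,p)$ is
neither $(7,3)$ nor $(8,7)$;
\item $S^\sharp=\Aut(S)$ in all other cases.
\end{itemize}
The group $S^\sharp$ contains $S$ and is normal in $\Aut(S)$ with abelian quotient.

\begin{lemma}\label{lemma:prime}
For each finite simple group $S$, there is a prime $r\neq p$ that divides $|S|$, does not divide
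$[\Aut(S):S^\sharp]$, and is such that the centralizer in $\Aut(S)$ of an $r$-Sylow subgroup of $S$
lies in $S^\sharp$.
\end{lemma}

\begin{proof}
If $S^\sharp=\Aut(S)$, any prime divisor $r\neq p$ of $|S|$ works. If $p=3$ and $S=\PSL_2(7)$, take
$r=7$; a $7$-Sylow subgroup is its own centralizer in $\PGL_2(7)$. If $p=2$ and $S=\PSL_2(8)$, take $r=7$
again; the normalizer of a $7$-Sylow subgroup in $\Aut(S)$ is a Frobenius group of order $42$.

In the remaining cases $S=\PSL_2(q)$, where $q=s^f\neq 8$ for a prime $s$ and $f>1$, and $p$ divides
$q(q-1)$. By Zsigmondy's theorem there is a prime $r$ modulo which $s$ has order $2f$. Then $r$ divides
$q+1$ but not $q(q-1)$, so that $r\neq p$. Also, $r>f=[\Aut(S):S^\sharp]$. An $r$-Sylow subgroup $Q$
lies in the torus $T=\FF_{q^2}^*/\FF_q^*$ of $\PGL_2(q)$. The normalizer of $Q$ in $\Aut(S)$ is generated
by $T$ and the Frobenius map $x\mapsto x^s$ of $\FF_{q^2}$. This map has order $2f$ on $Q$,
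so the centralizer of $Q$ is $T$.
\end{proof}

\medskip
\textbf{The estimate.}
Set
$$
\delta_e(S)=\frac{|S^\sharp|_{p'}}{|S|_p^{e-1}}.
$$

\begin{lemma}\label{lemma:types-1-2}
The following assertions hold.
\begin{itemize}
\item[(i)] If $S$ is of type \textup{(1)}, then $\delta_3(S)\le 1$.
\item[(ii)] Let $S=\PSL_2(q)$ be of type \textup{(2)}. Set $d=\gcd(2,q-1)$, and let $t$ be the
$p'$-part of $(q-1)/d$. Then
$$
t\le\min\{J_p(S),N_p(S)\},\qquad \delta_3(S)\le(3t)^4.
$$
\item[(iii)] If $S$ is of type \textup{(2)} and $N_p(S)=1$, then either $\delta_3(S)\le 1$,
or $p=3$ and $S=\PSL_2(7)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $q$ is a power of $p$, then $|\PGL_2(q)|_{p'}=q^2-1$. Together with \eqref{eq:Lie} this gives (i).

In (ii), a Borel subgroup contains a $p'$-group $\FF_q\rtimes\ZZ/t\ZZ$, which is a Frobenius group
if $t>1$. Here $\FF_q$ is both the Fitting subgroup and an abelian subgroup of maximal order. This gives
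the bound on $t$. If $p$ does not divide $q-1$, then $q\le 3t$ and $|\Aut(S)|\le q^4$.
If $(q,p)=(8,7)$, then $\delta_3(S)=216/49$. Otherwise $|S^\sharp|\le q^3$ and $|S|_p\ge(q-1)/(2t)$, so that
$$
\delta_3(S)\le\frac{|S^\sharp|}{|S|_p^3}\le\left(\frac{2tq}{q-1}\right)^3\le(3t)^3.
$$

In (iii) we have $t=1$, so $(q-1)/d=p^a$ with $a\ge 1$. If $p=2$, then $q\ge 5$ and $|S|_2=q-1$, whence
$$
\delta_3(S)=\frac{q(q+1)}{2(q-1)^2}\le 1.
$$
Suppose that $p$ is odd. The dihedral subgroup of order $2(q+1)/d$ is then a $p'$-group. It is
nilpotent, so it is a $2$-group. Thus $q$ is odd, and $q+1=2^b$ for some~$b$. Now $S$ contains the
non-nilpotent group $\Alt_4$, which forces $p=3$. Therefore $3^a+1=2^{b-1}$. Since $3^a+1$ is never
divisible by $8$, we get $a=1$ and $q=7$.
\end{proof}

The next inequality has no constant factor, which allows us to apply it to arbitrarily many simple
groups at once.

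\begin{proposition}\label{proposition:simple}
Every finite simple group $S$ satisfies
$$
\delta_3(S)\le\Lambda\big(J_p(S)\big)^{200}.
$$
\end{proposition}

\begin{proof}
Write $J=J_p(S)$. Type (1) is covered by Lemma~\ref{lemma:types-1-2}(i).

Let $S$ be of type (2). If $J\ge 2$, then $\delta_3(S)\le(3J)^4\le J^{12}$. If $J=1$, then $N_p(S)=1$,
and Lemma~\ref{lemma:types-1-2}(iii) applies. Its exceptional case does not occur, because $\PSL_2(7)$
has a non-abelian $2$-Sylow subgroup.

Let $S$ be of type (3), and let $U$ be an $s$-Sylow subgroup. By Theorem~\ref{theorem:Vdovin} and
\eqref{eq:Lie}, abelian subgroups of $U$ have order at most $|U|^{8/9}$. Hence $J\ge|U|^{1/9}$, and
$$
\delta_3(S)\le|\Aut(S)|\le|U|^3\le J^{27}.
$$

Let $S=\Alt_n$ be of type (4). Since $n\le 14\lfloor n/7\rfloor$, Lemma~\ref{lemma:alternating}(i)
gives $2^n\le J^{14}$. By \eqref{eq:Lambda},
$$
\delta_3(S)\le n!\le\Lambda(J^{14})\le\Lambda(J)^{196}.
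$$

For type (5) we have $J\ge 2$ and $|\Aut(S)|<2^{180}$.
\end{proof}

\section{The $p$-Jordan property}
\label{section:main}

This section is devoted to Theorem~\ref{theorem:main}. In view of Lemma~\ref{lemma:radical}, we first
consider a finite group $X$ with $R(X)=1$.

The socle of $X$ is a product $S_1\times\ldots\times S_k$ of simple groups, and its centralizer is
trivial. Let $K$ be the kernel of the action of $X$ on the set of the factors $S_i$, so that
$K\subset\prod\Aut(S_i)$. Set
$$
K^\sharp=K\cap\prod_{i=1}^k S_i^\sharp.
$$
The subgroup $S^\sharp$ is normal in $\Aut(S)$ and depends only on the isomorphism class of $S$, so
$K^\sharp$ is normal in $X$. The group $K/K^\sharp$ is abelian, and $|X/K|\le k!$.
Since $K^\sharp$ lies between $\prod S_i$ and $\prod S_i^\sharp$, for $e\ge 1$ one has
\begin{equation}\label{eq:product}
\varepsilon_e(K^\sharp)=\frac{|K^\sharp|_{p'}}{|K^\sharp|_p^{e-1}}\le\prod_{i=1}^k\delta_e(S_i).
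\end{equation}
Combining this with Proposition~\ref{proposition:simple}, Lemma~\ref{lemma:sections},
and \eqref{eq:Lambda}, we get
\begin{equation}\label{eq:K-sharp}
\varepsilon_3(K^\sharp)\le\Lambda\big(J_p(X)\big)^{200}.
\end{equation}

The number $k$ need not be bounded in terms of $J_p(X)$. For instance, every subgroup of odd order in
a product of groups $\SL_2(2^f)$ is abelian. The following lemma controls permutations of the factors
and field automorphisms independently of~$k$.

\begin{lemma}\label{lemma:outer}
Every $p'$-subgroup of $X/K^\sharp$ has order at most $N_p(X)^2$.
\end{lemma}

\begin{proof}
Let $r_i$ be the prime given by Lemma~\ref{lemma:prime} for $S_i$. By Burnside's theorem $|S_i|$ has at
least three prime divisors, so it has a prime divisor $r_i'\notin\{p,r_i\}$. We make the same choices
for isomorphic factors.

Let $Q_i$ be an $r_i$-Sylow subgroup of $S_i$, and set $Q=\prod Q_i$. The group $X$ permutes the
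subgroups of this form, and the socle permutes them transitively. Hence the normalizer of $Q$ maps onto
$X/K^\sharp$. By Lemma~\ref{lemma:sections}, a given $p'$-subgroup $\bar H\subset X/K^\sharp$ is the
image of a $p'$-subgroup $H$ normalizing $Q$. Then $HQ$ is a $p'$-group, and $Q\subset F(HQ)$. The
image $\bar F$ of $F(HQ)$ in $\bar H$ has index at most $N_p(X)$. The same construction with the
primes $r_i'$ gives another subgroup $\bar F'\subset\bar H$ of index at most $N_p(X)$. It is enough to
show that $\bar F\cap\bar F'$ is trivial.

Suppose that $\bar h\in\bar F\cap\bar F'$ has prime order $\ell$. Lift it to an $\ell$-element
$h\in F(HQ)$, and fix $i$. If $\ell\neq r_i$, then $h$ centralizes $Q_i$, since $F(HQ)$ is nilpotent.
Hence $h$ normalizes $S_i$, and by Lemma~\ref{lemma:prime} it acts on $S_i$ by an element of $S_i^\sharp$.

If $\ell=r_i$, then $\ell\neq r_i'$. Arguing with $\bar F'$, we see that some lift of $\bar h$
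normalizes~$S_i$, and therefore $h$ does too. The order of $\Aut(S_i)/S_i^\sharp$ is coprime to $\ell$,
so again $h$ acts by an element of $S_i^\sharp$. Thus $h\in K^\sharp$, which is a contradiction.
\end{proof}

We apply the same decomposition once more to bound the quotient $X/K^\sharp$.

\begin{lemma}\label{lemma:bounded}
Let $Y$ be a finite group all of whose $p'$-subgroups have order at most $M$. Then
$\varepsilon_3(Y)\le\Lambda(M)^{203}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:sections}, the hypothesis passes to sections of $Y$. Use the above notation for
$X=Y/R(Y)$. Each $S_i$ has a non-trivial $p'$-subgroup, so $2^k\le M$ and $|X/K|\le k!\le\Lambda(M)$.
Since $K/K^\sharp$ is abelian, we have $|K/K^\sharp|_{p'}\le M$. Also, $J_p(X)\le M$. Now
Lemma~\ref{lemma:radical} and \eqref{eq:K-sharp} give
$$
\varepsilon_3(Y)\le|O_{p'}(Y)|\cdot\varepsilon_3(X)\le M\cdot\Lambda(M)\cdot M\cdot\Lambda(M)^{200}
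\le\Lambda(M)^{203}.
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Set $X=G/R(G)$. Then $J_p(X)\le J$ and $N_p(X)\le J^2$. By Lemma~\ref{lemma:outer}, we may apply
Lemma~\ref{lemma:bounded} to $X/K^\sharp$ with $M=J^4$. Using \eqref{eq:K-sharp} and \eqref{eq:Lambda},
we obtain
$$
\varepsilon_3(X)=\varepsilon_3(K^\sharp)\cdot\varepsilon_3(X/K^\sharp)\le
\Lambda(J)^{200}\cdot\Lambda(J^4)^{203}\le\Lambda(J)^{3448}.
$$
By Lemma~\ref{lemma:radical}, the index of $O_{p'}(G)$ is at most $\Lambda(J)^{3448}\cdot|G_p|^3$.
By hypothesis and Theorem~\ref{theorem:CD}, the group $O_{p'}(G)$ has a characteristic abelian subgroup
of index at most $J^2$. This subgroup is characteristic in $G$ and satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:equivalence}]
Theorem~\ref{theorem:main} shows that (i) implies (iii). By definition, (iii) implies (ii),
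and (ii) implies (i).
\end{proof}

\begin{example}\label{example:sharp}
Let $G=\PSL_2(q)$, where $q\ge 4$ is a power of $p$. Its $p'$-subgroups are cyclic, dihedral, or
isomorphic to $\Alt_4$, $\mathfrak S_4$, or $\Alt_5$, so $J_p(G)\le 12$. On the other hand, $G$ is
simple, $|G_p|=q$, and $|G|\ge q(q^2-1)/2$. Hence the exponent $3$ cannot be decreased, even if
nilpotent normal subgroups are allowed.

Now let $G=\Alt_n$. A $p'$-subgroup of $G$ has no alternating composition factor of degree greater
than $\max\{4,p\}$. By \cite[Corollary~1.5]{Maroti}, its order is at most~$C^n$, where $C>1$ depends
only on $p$. Also, $|G_p|\le p^n$. If Theorem~\ref{theorem:main} holds for $p$ with a non-decreasing
function $f(J)$ in place of $\Lambda(J)^{4000}$, then
$$
f(C^n)\ge \frac{n!}{2p^{3n}}
$$
for all $n\ge 5$. Therefore, there is $c>0$ such that $f(J)\ge\Lambda(J)^c$ for all large $J$.
\end{example}

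\section{Nilpotent groups}
\label{section:nilpotent}

To prove Theorem~\ref{theorem:nilpotent}, we need a version of Proposition~\ref{proposition:simple}
for $N_p$. A single Sylow subgroup gives no information on this invariant, so for groups of type (3)
we use parabolic subgroups.

\begin{lemma}\label{lemma:type-3}
Let $S$ be a simple group of type \textup{(3)}, and set $N=N_p(S)$. Then $N\ge 2$, and $|S|$ is
bounded in terms of $p$ and $N$.
\end{lemma}

\begin{proof}
Let $s$ be the characteristic of $S$. In this proof $q$ denotes the field size, also for Suzuki and
Ree groups. Let $P$ be a proper parabolic subgroup of $S$. Then $O_s(P)$ contains its centralizer
in $P$, see \cite[Theorem~2.6.5]{GLS}. If $L$ is an $\ell$-Sylow subgroup of $P$ with
$\ell\notin\{p,s\}$, then $O_s(P)L$ is a $p'$-group with Fitting subgroup $O_s(P)$. Hence $|L|\le N$. Thus
\begin{equation}\label{eq:parabolic}
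\text{the part of $|P|$ coprime to $ps$ is at most $N!$.}
\end{equation}

We first bound $|S|$. The rank is bounded by Lemma~\ref{lemma:alternating}(iii), so it suffices to
bound $q$. Suppose that $S$ is neither $\Sz(q)$ nor ${}^2G_2(q)$. Some proper parabolic subgroup of the
universal version of $S$ has order divisible by $q^2-1$. Indeed, for $\SU_3(q)$ this holds for a Borel
subgroup, and otherwise some proper Levi subgroup contains a group $\SL_2(q^j)$. The center of the
universal version has order $z$ bounded in terms of the rank, and \eqref{eq:parabolic} gives
$(q^2-1)_{p'}\le z\cdot N!$. One of the numbers $q\pm 1$ has $p$-part at most $2$, so
$q-1\le 2z\cdot N!$.

If $S$ is $\Sz(q)$ or ${}^2G_2(q)$, then $q=s^f$ with $s\le 3$, and $q-1$ divides the order of a Borel
subgroup. Thus $(q-1)_{p'}\le N!$. By lifting the exponent, $(s^f-1)_p\le cf$ for a constant $c$
depending only on $p$. So $s^f-1\le cf\cdot N!$, which bounds $f$.

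Now suppose that $N=1$. By \eqref{eq:parabolic}, the order of each proper parabolic subgroup has no
prime divisors other than $p$ and $s$. In particular, these subgroups are solvable. This excludes twisted
rank at least $3$. In twisted rank $2$, there must be no Levi factor of type $\SL_2(q^j)$ with $q^j\ge 4$.
This leaves the groups
$$
\PSL_3(2),\quad \PSL_3(3),\quad \PSp_4(3),\quad G_2(3).
$$
The first one is isomorphic to $\PSL_2(7)$, so it is not of type (3). The others have proper parabolic
subgroups of even order, so $p=2$. But then $\PSp_4(3)\cong\PSU_4(2)$ is of type (1), while $\PSL_3(3)$
and $G_2(3)$ contain non-nilpotent subgroups of order~$39$.

In twisted rank $1$, a Cartan subgroup must be a $p$-group. For ${}^2G_2(q)$ its order $q-1$ is twice an
odd number greater than $1$, which is impossible. For $\Sz(q)$ its order $q-1$ is coprime to $10$, so the
Frobenius subgroup $\Sz(2)$ of order $20$ is a non-nilpotent $p'$-group. For $\PSU_3(q)$, $q\ge 3$, its
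order is $(q-1)\cdot(q+1)/d$, where $d=\gcd(3,q+1)$. If $q$ is even, the two factors are coprime and
greater than~$1$, which is impossible. If $q$ is odd, then $p=2$, and $S$ contains a Frobenius group of
odd order $3(q^2-q+1)/d$. In each case we have a contradiction.
\end{proof}

\begin{proposition}\label{proposition:simple-nilpotent}
For each $N$ there is a constant $D=D(p,N)\ge 1$ such that $\delta_3(S)\le D$ for every finite simple
group $S$ with $N_p(S)\le N$. If $N_p(S)=1$, then $\delta_3(S)\le 1$, unless $p=3$ and $S=\PSL_2(7)$.
In the latter case $\delta_{e_3}(S)=1$.
\end{proposition}

\begin{proof}
Types (1) and (2) are covered by Lemma~\ref{lemma:types-1-2}. By Lemmas~\ref{lemma:alternating}
and~\ref{lemma:type-3}, only finitely many groups of the other types have $N_p(S)\le N$, and none has
$N_p(S)=1$. In the exceptional case $S^\sharp=S$, and $\delta_{e_3}(S)=168/3^{e_3}=1$.
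\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:nilpotent}]
Choose an integer $N$ such that each $p'$-subgroup of $\Gamma$ has a normal subgroup of index at most
$N$ which is nilpotent of class at most $c$. Let $G\subset\Gamma$ be finite, so that $N_p(G)\le N$.
We use the notation of Section~\ref{section:main} for $X=G/R(G)$.

By Lemma~\ref{lemma:sections}, at most $\log_2N$ of the factors $S_i$ have $N_p(S_i)>1$. Since
$\delta_{e_p}\le\delta_3$, Proposition~\ref{proposition:simple-nilpotent} and \eqref{eq:product} give
$$
\varepsilon_{e_p}(K^\sharp)\le D^{\log_2N}.
$$
By Lemma~\ref{lemma:outer}, for each prime $\ell\neq p$ an $\ell$-Sylow subgroup of $X/K^\sharp$ has
order at most $N^2$. Hence $|X/K^\sharp|_{p'}\le(N^2)!$. Now Lemma~\ref{lemma:radical} gives
$$
[G:O_{p'}(G)]\le(N^2)!\cdot D^{\log_2N}\cdot|G_p|^{e_p}.
$$
Applying Theorem~\ref{theorem:KM} to $O_{p'}(G)$, we obtain (i).

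Suppose that finite $7$-subgroups of $\Gamma$ are generated by at most $d$ elements. If $m$ of the
factors $S_i$ are isomorphic to $\PSL_2(7)$, then some $7$-subgroup of $G$ maps onto $(\ZZ/7\ZZ)^m$,
so $m\le d$. Hence $\varepsilon_3(K^\sharp)\le D^{d+\log_2N}$, and (ii) follows in the same way.

For $p\neq 3$, Example~\ref{example:sharp} shows that $e_p$ is optimal, with
$\Gamma=\PGL_2(\bar{\FF}_p)$. For $p=3$, let $\Gamma$ be the restricted direct product of countably
many copies of $\PSL_2(7)$. A $3'$-subgroup of $\PSL_2(7)$ has order dividing $8$ or equal to $7$.
Hence every $3'$-subgroup of $\Gamma$ is nilpotent of class at most $2$. However, the subgroup
$G=\PSL_2(7)^k$ has no non-trivial normal nilpotent subgroups, and $|G|=168^k=|G_3|^{e_3}$.
\end{proof}

\section{Algebraic groups}
\label{section:algebraic}

In this section $\Bbbk$ is an algebraically closed field of characteristic $p$. The main point in
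Theorem~\ref{theorem:exponents} is the upper bound in case (iii). A group in that case need not be
solvable, because Levi subgroups may fail to exist in characteristic $p$. We will use the following
structure theorem.

\begin{theorem}[{\cite[Theorem~0.2]{LarsenPink}}]
\label{theorem:LP}
Each finite subgroup $G\subset\GL_n(\Bbbk)$ has normal subgroups $P\subset G_2\subset G_1$ such that
$[G:G_1]$ is bounded in terms of $n$, the group $G_1/G_2$ is a direct product of simple groups of Lie
type in characteristic~$p$, the group $G_2/P$ is an abelian $p'$-group, and $P$ is a $p$-group.
\end{theorem}

In particular, $J_p(G)$ and $N_p(G)$ are bounded in terms of $n$. By Lemma~\ref{lemma:alternating}(iii),
so are the ranks of the simple factors of $G_1/G_2$. The number of these factors is bounded as well.
Indeed, each of them has order divisible by some $\ell\in\{2,3,5\}\setminus\{p\}$. A finite
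$\ell$-subgroup of $\GL_n(\Bbbk)$ has a diagonalizable subgroup of bounded index, and so it has a
bounded number of generators.

Recall that a finite group is \emph{quasisimple} if it is perfect and is simple modulo its center.

\begin{lemma}\label{lemma:quasisimple}
Let $\mathbf H$ be a linear algebraic group over $\Bbbk$ that contains finite quasisimple subgroups of
unbounded order. Then there is a non-trivial homomorphism $\SL_2\to\mathbf H$.
\end{lemma}

\begin{proof}
The order of a quasisimple group is bounded in terms of its simple quotient. By Theorem~\ref{theorem:LP}
and the remarks after it, we may assume that the simple quotients have one Lie type, are defined in
characteristic $p$, and have field sizes $q$ tending to infinity. Such a group either is $\Sz(q)$,
or contains a central extension of $\PSL_2(q)$, see \cite[Lemma~2.4]{MT}. For $q>9$, the universal central
extensions of $\PSL_2(q)$ and $\Sz(q)$ are $\SL_2(q)$ and $\Sz(q)$, see \cite[\S6.1]{GLS}. Thus for
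infinitely many $q$ we get non-trivial homomorphisms $E_q\to\mathbf H(\Bbbk)$, where either all $E_q$
are $\SL_2(q)$, or all $E_q$ are $\Sz(q)$. Set $m=1$ in the first case, and $m=2$ in the second one.

Taking a non-principal ultraproduct, we obtain an algebraically closed field $\Bbbk^*\supset\Bbbk$ and a
non-trivial homomorphism $\rho\colon E\to\mathbf H(\Bbbk^*)$. Here $E$ is $\SL_2$ or a Suzuki group over
an infinite field, see \cite{Point}. So $E$ is perfect and has no proper subgroups of finite index;
for $m=2$ it is simple. The Zariski closure $\mathbf E$ of $\rho(E)$ is therefore non-trivial, connected,
and perfect. We will show that it is semisimple.

Let $T$ and $U$ be the ultraproducts of the Cartan and unipotent subgroups of Borel subgroups of $E_q$.
The following properties hold in $E_q$ uniformly in $q$, and so they pass to $E$. One has
$E=TU\cup UwTU$ for some $w\in E$. The group $U$ has a $T$-invariant central series of length $m$, and
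$T$ has at most three orbits on each of its quotients. The group $\rho(T)$ is diagonalizable.

Let $\mathbf T$ and $\mathbf U$ be the closures of $\rho(T)$ and $\rho(U)$, and set $t=\dim\mathbf T$.
Taking closures gives a $\mathbf T$-invariant central series of length $m$ in $\mathbf U$. In each of its
quotients, a union of three $\mathbf T$-orbits is dense. Hence $\dim\mathbf U\le mt$, and
\begin{equation}\label{eq:dimension}
\dim\mathbf E\le(2m+1)t.
\end{equation}

The quotient $\bar{\mathbf E}$ of $\mathbf E$ by its unipotent radical is a non-trivial semisimple group
of rank at least $t$. Thus $\dim\bar{\mathbf E}\ge 3t$. Suppose that $m=2$. Then $E$ embeds into each
simple adjoint quotient of $\bar{\mathbf E}$. The subgroup $\Sz(2)\subset E$ has an element of order $5$
conjugate to its square. There is no such element in $\PGL_2$ or $\PGL_3$, since its unique lift of
order $5$ to $\SL_2$ or $\SL_3$ would have four distinct eigenvalues. So $\bar{\mathbf E}$ has no factors
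of type $A_1$ or $A_2$. For all other simple types the dimension is at least five times the rank,
and hence $\dim\bar{\mathbf E}\ge 5t$.

In both cases \eqref{eq:dimension} gives $\mathbf E=\bar{\mathbf E}$. Any root of $\mathbf E$ provides a
non-trivial homomorphism $\SL_2\to\mathbf H$ over $\Bbbk^*$. It is defined over a finitely generated
$\Bbbk$-subalgebra of $\Bbbk^*$, and a general specialization gives a non-trivial homomorphism
over $\Bbbk$.
\end{proof}

\begin{proposition}\label{proposition:exponent-2}
Let $\mathbf H$ be a connected algebraic group over $\Bbbk$ such that every homomorphism
$\SL_2\to\mathbf H$ is trivial. Then there is a constant $C$ such that
$[G:O_{p'}(G)]\le C\cdot|G_p|^2$ for all finite subgroups $G\subset\mathbf H(\Bbbk)$.
\end{proposition}

\begin{proof}
We first reduce to the linear case. The largest anti-affine subgroup $\mathbf Z\subset\mathbf H$ is a
central semi-abelian variety, and $\mathbf H/\mathbf Z$ is linear, see \cite[\S3 and \S5]{Brion}.
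Suppose that $\mathbf H/\mathbf Z$ contains a non-trivial semisimple subgroup. The derived subgroup of
its preimage is connected, linear, and non-solvable. Its radical lies in $\mathbf Z$, and so is a torus.
This derived subgroup is then reductive and has a root, contrary to the assumption. Hence
$\mathbf H/\mathbf Z$ satisfies the hypothesis of the proposition.

Let $\bar G$ be the image of $G$ in $\mathbf H/\mathbf Z$. The preimage of $O_{p'}(\bar G)$ in $G$ has a
central $p$-Sylow subgroup, so it is a direct product of this subgroup and a $p'$-group. Therefore,
$$
[G:O_{p'}(G)]\le|G\cap\mathbf Z|_p\cdot[\bar G:O_{p'}(\bar G)].
$$
Thus we may assume that $\mathbf H\subset\GL_n$. The constants $C_i$ below depend only on $\mathbf H$.

We may also assume that $G=G_1$ in Theorem~\ref{theorem:LP}, since $O_{p'}(G_1)\subset O_{p'}(G)$.
Write $G/G_2=S_1\times\ldots\times S_k$. By the Bruhat decomposition, a Borel subgroup of $S_i$ has index
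at most $|S_i|_p$ times the order of the Weyl group. As $k$ and the ranks are bounded, $G$ has a solvable
subgroup $B$ of index at most $C_1|G_p|/|P|$. A Hall $p'$-subgroup of $B$ has an abelian subgroup $T$ of
bounded index. Hence
$$
|G|_{p'}\le C_2\cdot|T|\cdot|G_p|/|P|.
$$

Let $D$ be the centralizer of $P$ in $G$. The abelian $p'$-group $T/(T\cap D)$ acts faithfully and
completely reducibly on the Frattini quotient of $P$. On each irreducible summand $W$ it acts through the
multiplicative group of a field of order~$|W|$. So $[T:T\cap D]\le|P|$, and
\begin{equation}\label{eq:D}
|G|_{p'}\le C_2\cdot|G_p|\cdot|D|_{p'}.
\end{equation}

The group $D\cap G_2$ has a central $p$-Sylow subgroup with abelian quotient. Hence
$D\cap G_2=Z(P)\times A$, where $A$ is an abelian normal $p'$-subgroup of $G$. The group $D$ permutes the
weight spaces of $A$ in $\Bbbk^n$, so the centralizer $D_0$ of $A$ in $D$ has index at most $n!$.
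The subgroup $D\cap G_2$ is central in $D_0$. The quotient $D_0/(D\cap G_2)$ is a normal subgroup of
$G/G_2$, and thus is a product of some of the groups $S_i$. Each of these is the image of a quasisimple
subgroup of $D_0$, and so has bounded order by Lemma~\ref{lemma:quasisimple}. Therefore,
$$
|D|_{p'}\le C_3\cdot|A|\le C_3\cdot|O_{p'}(G)|.
$$
Together with \eqref{eq:D}, this gives the assertion.
\end{proof}

The lower bound comes from groups of affine transformations of a line.

\begin{lemma}\label{lemma:non-nilpotent}
Let $\mathbf H$ be a connected non-nilpotent algebraic group over $\Bbbk$. Then for each power $q$ of $p$
there is a finite subgroup $G\subset\mathbf H(\Bbbk)$ with $|G_p|=q$ and $[G:O_{p'}(G)]=q(q-1)$.
\end{lemma}

\begin{proof}
The group $\mathbf H$ is generated by its largest connected linear subgroup and a central subgroup,
see \cite[\S5.1]{Brion}. So we may assume that $\mathbf H$ is linear. A Borel subgroup of $\mathbf H$ is
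not nilpotent by \cite[11.5]{Borel}. Hence some cocharacter $\lambda$ of the Borel subgroup acts
non-trivially on its unipotent radical $\mathbf U$. After replacing $\lambda$ by its inverse if necessary,
the elements $u\in\mathbf U$ with
$$
\lim_{x\to 0}\lambda(x)u\lambda(x)^{-1}=1
$$
form a non-trivial connected subgroup $\mathbf U^+$, see \cite[Proposition~2.1.8]{CGP}.
By \cite[10.6]{Borel}, applied to $\mathbf U^+\rtimes\mathbb G_{\mathrm m}$, there is a
$\lambda$-invariant subgroup $\mathbb G_{\mathrm a}\subset\mathbf U^+$. The element $\lambda(x)$ acts on
it as multiplication by $x^j$ for some $j>0$.

Let $G$ be generated by $\FF_q\subset\mathbb G_{\mathrm a}$ and the elements $\lambda(x)$ with
$x^j\in\FF_q^*$. A normal $p'$-subgroup of $G$ centralizes $\FF_q$. Hence $O_{p'}(G)$ consists of the
elements $\lambda(x)$ with $x^j=1$, and has index $q(q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:exponents} and Corollary~\ref{corollary:multiplicative}]
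The group $\Gamma$ is generalized $p$-Jordan by \cite[Theorems~1.3 and~1.9]{Hu}. Finite subgroups of
$\Gamma/\mathbf H(\Bbbk)$ have bounded order; for automorphism groups this is \cite[Lemma~2.5]{MZ},
see also \cite[Lemma~4.1]{CS}. For a finite subgroup $G\subset\Gamma$, set $G^0=G\cap\mathbf H(\Bbbk)$.
Applying Theorem~\ref{theorem:CD} to $O_{p'}(G^0)$, we find a normal abelian $p'$-subgroup of $G$ whose
index is $[G^0:O_{p'}(G^0)]$ times a bounded integer.

Suppose that $\mathbf H$ is nilpotent. Then $G^0$ is nilpotent, and $[G^0:O_{p'}(G^0)]=|G^0|_p$. This
gives the upper bounds in (i) and (ii), and also the integer $M$ in
Corollary~\ref{corollary:multiplicative}. In case (ii), large $p$-subgroups rule out every exponent
less than~$1$.

Suppose that $\mathbf H$ is not nilpotent. By Lemma~\ref{lemma:non-nilpotent}, the exponent is at
least~$2$, and the integer $M$ does not exist. Now (iii) follows from
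Proposition~\ref{proposition:exponent-2}. In case (iv), the group $\Gamma$ contains $\SL_2(q)$ or
$\PSL_2(q)$ for every power $q$ of $p$. So the exponent is at least $3$, as in
Example~\ref{example:sharp}. Exponent $3$ suffices by Corollary~\ref{corollary:equivalence}.
\end{proof}

\section{Surfaces}
\label{section:surfaces}

We now combine the previous results with those of \cite{CS}.

\begin{proof}[Proof of Corollary~\ref{corollary:surfaces}]
Let $\Bbbk$ be the base field. In cases (i) and (ii), the group $\Bir(V)$ contains $\PGL_2(\Bbbk)$, so the
exponent is at least $3$ by Example~\ref{example:sharp}. In case (i), the group $\Bir(V)$ is $p$-Jordan
by \cite[Theorem~1.7]{CS}, and Corollary~\ref{corollary:equivalence} applies.

In case (ii), the group $\Bir(V)$ is nilpotently $p$-Jordan of class at most $2$ by
\cite[Theorem~1.15]{CS}. For $p\neq 3$ we conclude by Theorem~\ref{theorem:nilpotent}(i). Let $p=3$.
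Birational automorphisms of $E\times\PP^1$ preserve the ruling, so there is an exact sequence
$$
1\to\PGL_2\big(\Bbbk(E)\big)\to\Bir(V)\to\Aut(E).
$$
A finite $7$-subgroup of $\PGL_2(\Bbbk(E))$ is cyclic. A finite $7$-subgroup of $\Aut(E)$ consists of
translations, and is generated by two elements. Hence finite $7$-subgroups of $\Bir(V)$ are generated by
three elements, and Theorem~\ref{theorem:nilpotent}(ii) applies.

In case (iii), one has $\Bir(V)\cong\Aut(V_0)$, and $\Aut^0(V_0)$ is the group of points of an abelian
variety, see \cite[\S5 and \S7]{CS}. This group is divisible, so its finite $p$-subgroups are unbounded
as soon as it has an element of order $p$. It remains to apply Theorem~\ref{theorem:exponents}.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

We finish with three questions that this paper does not settle.

\medskip
\textbf{Cremona groups.}
Theorems~\ref{theorem:main} and~\ref{theorem:nilpotent} transfer bounds from tame subgroups to all finite
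subgroups, but they do not produce the tame bounds. In particular, we do not prove here that
$\Bir(\PP^n)$ is $p$-Jordan for $n\ge 3$. What we show is that this question concerns only groups of order
coprime to $p$, and that a positive answer automatically holds with exponent $3$. The same reduction to
tame groups applies to the other questions on $p$-Jordan and nilpotently $p$-Jordan groups in
\cite[\S14]{CS}.

\medskip
\textbf{Exponents.}
All the smallest exponents in Theorem~\ref{theorem:exponents} and Corollary~\ref{corollary:surfaces}
are integers.

\begin{question}
Let $V$ be an irreducible variety over an algebraically closed field of characteristic $p$ such that
$\Bir(V)$ is $p$-Jordan. Is the infimum of its exponents always one of the numbers $0$, $1$, $2$, and $3$?
\end{question}

\medskip
\textbf{Explicit estimates.}
The constant in Theorem~\ref{theorem:main} is independent of $p$, and Example~\ref{example:sharp}
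determines its order of growth. In Theorem~\ref{theorem:nilpotent} our constant depends on $p$, and we
made no attempt to optimize it.

\begin{question}
For a fixed prime $p$, how fast does the supremum of $[G:O_{p'}(G)]/|G_p|^{e_p}$ over finite groups $G$
with $N_p(G)\le N$ grow with $N$?
\end{question}

\end{document}
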